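\documentclass{amsart}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Diffusive Carr-Penrose Model]{On domains of attraction and the sharp coarsening rate for the diffusive Carr-Penrose Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper is concerned with the diffusive Carr-Penrose model of coarsening for arbitrary initial data with finite mean. All possible scaling limits are determined, together with necessary and sufficient conditions on the data for convergence to each of them. Diffusion is shown to select the exponential self-similar solution whenever the data decay faster than every Gaussian, and no single Gaussian bound suffices. For compactly supported data the coarsening rate is proven to be $1-(1+o(1))/(2\log t)$, for every positive diffusion coefficient. The proofs rest on an exact correspondence between solutions of the diffusive and non-diffusive models.
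\end{abstract}

\maketitle

\section{Introduction.}
In \cite{cdw} Conlon, Dabkowski and Wu proposed a model for testing whether diffusion picks out one self-similar solution in the Lifshitz-Slyozov-Wagner (LSW) theory of coarsening. The model consists of the equations
\begin{gather}
\frac{\pa c_\ve(x,t)}{\pa t} = \frac{\pa}{\pa x}\left\{\left[1-\frac{x}{\La(t)}\right]c_\ve(x,t)\right\}+\frac{\ve}{2}\frac{\pa^2 c_\ve(x,t)}{\pa x^2}, \quad x,t>0, \label{A1}\\
\int_0^\infty xc_\ve(x,t)\,dx = 1, \label{B1}
\end{gather}
with the boundary condition $c_\ve(0,t)=0$ if $\ve>0$. For $\ve=0$ it is the linear LSW model of Carr and Penrose \cite{cp}, which we call the CP model. For $\ve>0$ it is the {\it diffusive} CP model, and then
\be \label{C1}
\frac{1}{\La(t)}=\int_0^\infty c_\ve(x,t)\,dx, \qquad \frac{d\La(t)}{dt}=\frac{\ve}{2}\,\La(t)^2\,\frac{\pa c_\ve(0,t)}{\pa x}\ .
\ee

Let $X_t$ be the random variable with probability density function (pdf) $\La(t)c_\ve(\cdot,t)$, so that its mean is $\langle X_t\rangle=\La(t)$. Replacing $X_t$ by $X_{\la t}/\la$ only changes $\ve$ to $\ve/\la$. We therefore assume throughout that $X_0$ is a strictly positive random variable with $\langle X_0\rangle=1$. It need not have a pdf. For an integrable random variable $X$ we write
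\be \label{D1}
w_X(z)=P(X>z),\quad h_X(z)=\int_z^\infty w_X(z')\,dz',\quad e_X(z)=\frac{h_X(z)}{w_X(z)}\ ,
\ee
so $e_X(z)=E[X-z\,|\,X>z]$. If $X$ has pdf $c_X$, its {\it beta function} \cite{c2} is $\beta_X=c_Xh_X/w_X^2=1+e_X'$.

The self-similar solutions of the CP model are $X_t=(1+\beta t)\cX_\beta$, $0<\beta<\infty$, where
\be \label{E1}
P(\cX_\beta>x)=[1+(\beta-1)x]_+^{\beta/(1-\beta)} \ \ \text{if } \beta\ne1, \qquad P(\cX_1>x)=e^{-x},\qquad x\ge0.
\ee
We also set $\cX_\infty\equiv0$. Which of these attracts a solution of the CP model, if any, is decided by the fine behavior of $X_0$ at the end of its support \cite{cp,carr}. The LSW model has a similar sensitivity \cite{np}. The {\it selection principle} asserts that diffusion removes this sensitivity in favor of $\beta=1$.

Smereka \cite{smereka} proved a selection principle, with logarithmic rate, for a solvable discretization of the model. Theorem 1.1 of \cite{cdw} concerns a semi-classical approximation to (\ref{A1}), (\ref{B1}), the {\it inviscid} model. It gives $\La(t)/t\ra1$ if $\ve<1$, $X_0$ is bounded and $e_{X_0}$ is decreasing. Under further smoothness and convexity assumptions it gives $1-C/\log t\le d\La/dt\le1$ at large time. For the diffusive model itself, Theorem 1.2 of \cite{cdw} shows that $d\La/dt$ is bounded at large time if $e_{X_0}$ is decreasing. The strongest result known to us is Theorem 1.1 of Conlon and Dabkowski \cite{cd2}, which builds on \cite{cd1}. It states that if $\ve>0$ and the initial density has compact support, then $X_t/\langle X_t\rangle\ra\cX_1$ in distribution and $d\La/dt\ra1$. That theorem gives no rate of convergence.

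Here we treat all initial data. When $\langle X_0^2\rangle<\infty$ the relevant object turns out to be the random variable
\be \label{F1}
U=X_0+\sqrt{S}\,Z, \qquad S=\frac{\ve\langle X_0^2\rangle}{2}+\frac{\ve^2}{4}\ ,
\ee
where $Z$ is standard normal and independent of $X_0$. For an integrable $X$ which is unbounded above we put
\be \label{G1}
F_X(x,z)=\frac{w_X(z+xe_X(z))}{w_X(z)}\ ,\quad x\ge0,
\ee
and we write $X\in\cG$ if $\lim_{z\ra\infty}F_X(x,z)=e^{-x}$ for all $x\ge0$. The class $\cG$ is the Gumbel domain of attraction of extreme value theory \cite{bdh}. In $\S5$ we obtain the following classification:
\begin{theorem}
Let $\ve>0$. If $X_t/\langle X_t\rangle$ converges in distribution as $t\ra\infty$, then the limit is $\cX_\beta$ for some $\beta$ with $1\le\beta\le\infty$. For each such $\beta$ the following are equivalent:
\begin{itemize}
\item[(a)] $X_t/\langle X_t\rangle$ converges in distribution to $\cX_\beta$.
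\item[(b)] $\lim_{t\ra\infty}\langle X_t\rangle/t=\beta$.
\item[(c)] In the case $\beta>1$, the function $h_{X_0}$ is regularly varying at infinity with index $-1/(\beta-1)$. In the case $\beta=1$, one has $\langle X_0^2\rangle<\infty$ and $U\in\cG$.
\end{itemize}
Furthermore $\lim_{t\ra\infty}d\langle X_t\rangle/dt=1$ if and only if $\langle X_0^2\rangle<\infty$ and $\lim_{z\ra\infty}\beta_U(z)=1$. In that case, for any $M>0$ and uniformly in $0<x\le M\La(t)$,
\be \label{H1}
c_\ve(x,t)=\frac{1+o(1)}{\La(t)^2}\left(1-e^{-2x/\ve}\right)e^{-x/\La(t)}\quad\text{as } t\ra\infty.
\ee
\end{theorem}
With this criterion we can find the rate of decay at which the selection principle stops operating:
\begin{theorem}
Let $\ve>0$ and assume one of the following:
\begin{itemize}
\item[(i)] $\langle \exp(aX_0^2)\rangle<\infty$ for every $a>0$;
\item[(ii)] $e_{X_0}$ is decreasing on $[0,\|X_0\|_\infty)$.
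\end{itemize}
Then $X_t/\langle X_t\rangle\ra\cX_1$ in distribution, $d\langle X_t\rangle/dt\ra1$, and (\ref{H1}) holds.

On the other hand, for every $a>0$ there exists $X_0$ with smooth pdf, satisfying $\langle\exp(aX_0^2)\rangle<\infty$ and $\lim_{z\ra\infty}\beta_{X_0}(z)=1$, such that $X_t/\langle X_t\rangle$ does not converge in distribution for any $\ve>0$.
\end{theorem}
Condition (i) requires no regularity of the data and includes the compactly supported data of \cite{cd2}. Condition (ii) is the hypothesis of Theorem 1.2 of \cite{cdw}. In the counterexample $\beta_{X_0}(z)\ra1$, so the solution of the CP model with the same data does converge to $\cX_1$ (see $\S2$ of \cite{cdw}). Hence diffusion can also destroy convergence to the exponential solution.

In $\S6$ we find the exact rate of convergence for compactly supported data:
\begin{theorem}
Let $\ve>0$ and $R=\|X_0\|_\infty<\infty$. Then as $t\ra\infty$,
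\be \label{I1}
\frac{d}{dt}\langle X_t\rangle=1-\frac{1+o(1)}{2\log t}\ ,
\ee
and uniformly in $x\ge0$,
\be \label{J1}
P\left(\frac{X_t}{\langle X_t\rangle}>x\right)=e^{-x}\left[1+\frac{x(2-x)}{4\log t}\right]+o\left(\frac{1}{\log t}\right).
\ee
If moreover $x\ra P(X_0\ge R-x)$ is regularly varying as $x\ra0^+$ with index $p\ge0$, then
\be \label{K1}
\frac{d}{dt}\langle X_t\rangle=1-\frac{1}{2\log t}-\frac{[p+1+o(1)]\log\log t}{4(\log t)^2}\ .
\ee
\end{theorem}
Thus the leading correction depends neither on $\ve$ nor on the data. If $X_0=\cX_\beta$ with $\beta<1$, then $p+1=1/(1-\beta)$, so the initial value of $\beta$ first appears in the last term of (\ref{K1}). In $\S7$ we show that the constant $1/2$ is also the correct one in Theorem 1.1 of \cite{cdw}, and that the logarithmic bound there holds for almost every $t$ without the additional assumptions. We do not consider the diffusive LSW model.

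Our approach is as follows. In $\S2$ we transform (\ref{A1}) into a Brownian motion killed at a convex curve, and let $V$ be the position at which it is killed. The CP model with initial data $V$ then has {\it exactly} the same function $\La(\cdot)$ as the diffusive model with initial data $X_0$, and the two rescaled solutions approach each other. Since $V$ is unbounded, no $\beta<1$ can occur, as we show in $\S3$. The law of $V$ is defined only implicitly. In $\S4$ we prove that if $\langle X_0^4\rangle<\infty$, then the pdf of $V$ is asymptotic to the pdf of the explicit variable $U$.

The words increasing and decreasing are used in the weak sense, and $f\sim g$ means $f/g\ra1$. Constants may depend on $\ve$ and the law of $X_0$. We write $g_r(z)=(2\pi r)^{-1/2}e^{-z^2/2r}$, and from now on $\ve>0$.

\vspace{.1in}

\section{Reduction to the Carr-Penrose Model}
For a measurable function $A:[0,\infty)\ra[0,1]$ let $Y^A$ be the solution to
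\be \label{A2}
dY(t)=[A(t)Y(t)-1]\,dt+\sqrt{\ve}\,dB(t),\qquad Y(0)=X_0,
\ee
where $B$ is a Brownian motion independent of $X_0$. Let $\tau^A$ be the first time $Y^A$ hits $0$. As in $\S4$ of \cite{cdw}, the solution of the Dirichlet problem for (\ref{A1}) is the density of $Y^A(t)$ on the event $\{\tau^A>t\}$, with $A=1/\La$. Setting $\Phi A(t)=P(\tau^A>t)$, the mass $M^A(t)=E[Y^A(t\wedge\tau^A)]$ satisfies
\be \label{B2}
M^A(t)=1+\int_0^t\left[A(t')M^A(t')-\Phi A(t')\right]dt'.
\ee
For continuous $A$ the conservation law (\ref{B1}) is therefore equivalent to $\Phi A=A$. Since we allow general data, we first check that this equation is solvable.
\begin{lem}
The map $\Phi$ has a unique fixed point. It is positive, continuous and decreasing.
\end{lem}
\begin{proof}
If $A\le A'$, then up to time $\tau^A$ the difference $\Delta=Y^{A'}-Y^A$ satisfies $d\Delta/dt=A'\Delta+(A'-A)Y^A\ge A'\Delta$. Hence $\Delta\ge0$ there, $\tau^A\le\tau^{A'}$ and $\Phi A\le\Phi A'$. The functions $A_n=\Phi^n1$ therefore decrease to a limit $A$. By Gronwall's inequality $Y^{A_n}\ra Y^A$ locally uniformly. Almost surely $Y^A$ takes negative values immediately after $\tau^A$ if $\tau^A<\infty$, so $\tau^{A_n}\ra\tau^A$. We also have $P(\tau^A=t)\le P(Y^A(t)=0)=0$. It follows that $\Phi A=A$, and that $A$ is continuous and decreasing. It is positive since $A\ge\Phi0>0$.

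Any other fixed point $A'$ satisfies $A'\le A$, whence $Y^{A'}(t\wedge\tau^{A'})\le Y^A(t\wedge\tau^A)$. By (\ref{B2}) both sides have mean $1$. They are thus equal almost surely, and so $A'=\Phi A'=\Phi A=A$.
\end{proof}
We fix $A=1/\La$ to be this fixed point and drop the superscript. Define
\be \label{C2}
u(t)=\exp\left[-\int_0^t\frac{dt'}{\La(t')}\right],\quad v(t)=\int_0^tu(t')\,dt',\quad s(t)=\ve\int_0^tu(t')^2\,dt'.
\ee
The functions $u,v$ are the coordinates used for the CP model in $\S2$ of \cite{cdw}. Note that $s\le\ve v$. From (\ref{A2}) we have
\be \label{D2}
u(t)Y(t)+v(t)=X_0+\sqrt{\ve}\int_0^tu\,dB=X_0+W(s(t)),
\ee
where $W$ is a Brownian motion independent of $X_0$. Define the curve $b$ on $[0,s(\infty))$ by $b(s(t))=v(t)$. Then $b(0)=0$ and $b'(s(t))=1/(\ve u(t))$, so $b$ is $C^2$, increasing and {\it convex}. Furthermore
\begin{gather}
\{\tau>t\}=\{X_0+W(r)>b(r)\ \text{ for } 0\le r\le s(t)\}, \label{E2}\\
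u(t)=E[\,X_0+W(s(t))-v(t);\ \tau>t\,], \label{F2}
\end{gather}
where (\ref{F2}) is the conservation law (\ref{B1}). Since $b$ is $C^2$, boundary regularity for the heat equation \cite{fried} shows that $\La$ is $C^1$ for $t>0$ and that (\ref{C1}) holds classically.
\begin{lem}
As $t\ra\infty$ one has $v(t)\ra\infty$, $u(t)\ra0$ and $\La(t)\ra\infty$. In particular $\tau<\infty$ almost surely.
\end{lem}
\begin{proof}
Suppose $v(\infty)<\infty$. Then $s(\infty)<\infty$, and by convexity $b(r)\le kr$ with $k=v(\infty)/s(\infty)$. For small $\del>0$ there is positive probability that $X_0+W(r)\ge\del+kr$ for all $r<s(\infty)$. Hence (\ref{F2}) gives $\inf u>0$, which contradicts $v(\infty)<\infty$.

Thus $v\ra\infty$. Since $s\le\ve v$, we have $u\le E(X_0-v/2)_++E(W(s)-v/2)_+\ra0$. Likewise $1/\La\le P(X_0+W(s)>v)\ra0$.
\end{proof}
\begin{proposition}
Let $V=v(\tau)$. Then $V$ is unbounded, has a continuous distribution function and mean $1$, and
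\be \label{G2}
w_V(v(t))=\frac{1}{\La(t)}\ ,\quad h_V(v(t))=u(t),\quad \beta_V(v(t))=\frac{d\La(t)}{dt}\ ,\qquad t>0.
\ee
Let $V_t$ be $[V-v(t)]/u(t)$ conditioned on $\tau>t$, and realize $X_t$ as $Y(t)$ conditioned on the same event. Then $V_t$, $t\ge0$, is the solution of the CP model with initial data $V$, and
\be \label{H2}
\langle V_t\rangle=\langle X_t\rangle=\La(t),\qquad E\left[\left(\frac{V_t}{\La(t)}-\frac{X_t}{\La(t)}\right)^2\right]=\frac{\ve}{2\La(t)}\ .
\ee
If $\langle X_0^2\rangle<\infty$ then $s(\infty)$ is the number $S$ of (\ref{F1}).
\end{proposition}
\begin{proof}
We have $\{V>v(t)\}=\{\tau>t\}$, which is the first identity in (\ref{G2}). By Lemma 2.2,
\[
h_V(v(t))=\int_t^\infty \frac{u(t')}{\La(t')}\,dt'=u(t).
\]
Differentiating the first identity gives $u\,c_V(v)=\La^{-2}d\La/dt$, and hence the third. The stated properties of $V$ follow.

The function $w(x,t)=w_V(u(t)x+v(t))$ is constant on the characteristics of (\ref{A1}) with $\ve=0$, and $\int_0^\infty w(x,t)\,dx=h_V(v)/u=1$. So $-\pa w/\pa x$ solves the CP model. The corresponding random variable is $V_t$, which has mean $e_V(v)/u=\La$.

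Since $Y(\tau)=0$, equation (\ref{D2}) shows that on $\{\tau>t\}$,
\be \label{I2}
V-v(t)-u(t)Y(t)=\sqrt{\ve}\int_t^\tau u\,dB .
\ee
By the It\^o isometry the second moment of (\ref{I2}) on this event is $\ve\int_t^\infty u^2/\La=\ve u(t)^2/2$. On dividing by $u(t)^2\La(t)^2P(\tau>t)$ we obtain (\ref{H2}). Taking $t=0$ in (\ref{I2}) gives $\langle V^2\rangle=\langle X_0^2\rangle+\ve/2$. Therefore $s(\infty)=\ve\int_0^\infty h_V(z)\,dz=\ve\langle V^2\rangle/2=S$.
\end{proof}
Observe from (\ref{G1}), (\ref{G2}) that
\be \label{J2}
P(V_t/\La(t)>x)=F_V(x,v(t)).
\ee
In view of (\ref{H2}), the scaling limits of $X_t$ are thus governed by the tail of $V$. For heavy tails the following comparison is all that is needed.
\begin{lem}
For $k\ge1$, one has $\langle V^k\rangle<\infty$ if and only if $\langle X_0^k\rangle<\infty$. If one of $h_V,h_{X_0}$ is regularly varying at infinity, then $h_V\sim h_{X_0}$.
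\end{lem}
\begin{proof}
Let $0<\del<1$ and $z=v(t)$. Since $s(t)\le\ve z$, each of $\max_{r\le s(t)}W(r)$ and $\max_{r\le s(t)}[-W(r)]$ reaches $\del z$ with probability at most $e^{-\del^2z/2\ve}$. As $b\le z$ on $[0,s(t)]$, we see from (\ref{E2}) that
\[
\left(1-e^{-\del^2z/2\ve}\right)w_{X_0}((1+\del)z)\ \le\ w_V(z)\ \le\ w_{X_0}((1-\del)z)+e^{-\del^2z/2\ve}.
\]
This proves the statement on moments. Integration yields
\[
\frac{1-o(1)}{1+\del}\,h_{X_0}((1+\del)z)\ \le\ h_V(z)\ \le\ \frac{h_{X_0}((1-\del)z)}{1-\del}+O\left(e^{-\del^2z/2\ve}\right).
\]
The last term is negligible compared with any regularly varying function. The second statement follows on letting $z\ra\infty$ and then $\del\ra0$.
\end{proof}

\vspace{.1in}

\section{The CP Model with Unbounded Initial Data}
The two lemmas of this section concern only the non-diffusive model and are essentially known. The first is a form of the theorem of Balkema and de Haan \cite{bdh} on residual life times, and the second is in the spirit of the criteria in \cite{cp,carr}. We give proofs because we need normalization by the mean, and also the degenerate case $\beta=\infty$.
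\begin{lem}
Let $X$ be integrable and unbounded above, with continuous distribution function.
\begin{itemize}
\item[(i)] If the laws with tails $F_X(\cdot,z)$ converge as $z\ra\infty$, then the limit is the law of $\cX_\beta$ for some $\beta\in[1,\infty]$, and $e_X(z)/z\ra\beta-1$. If $\beta=1$, then $X_+$ has finite moments of all orders.
\item[(ii)] For $1<\beta\le\infty$, convergence to $\cX_\beta$ is equivalent to $e_X(z)/z\ra\beta-1$, and also to regular variation of $h_X$ with index $-1/(\beta-1)$.
\end{itemize}
\end{lem}
\begin{proof}
We omit the subscript $X$ and write $z_x=z+xe(z)$. Let $F(\cdot)$ be the tail of the limit law in (i). Then, locally uniformly in $x$,
\be \label{A3}
\frac{h(z_x)}{h(z)}=1-\int_0^xF(y,z)\,dy\ \ra\ H(x)=1-\int_0^xF(y)\,dy .
\ee
For fixed $x>0$ we shall use the sequence $z^0=0$, $z^{n+1}=(z^n)_x$. It tends to infinity because $e$ is positive and continuous.

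Suppose first that $F\not\equiv0$. Let $x_*=\sup\{x:F(x)>0\}$, and let $D$ be the set of continuity points of $F$ in $(0,x_*)$. The non-negative function $H$ is strictly decreasing on $[0,x_*)$ and constant afterwards. For $x\in D$ we have $e(z_x)/e(z)\ra k(x)=H(x)/F(x)>0$. Applying (\ref{A3}) at both $z$ and $z_x$ we find that
\be \label{B3}
H(x+yk(x))=H(x)H(y),\qquad x\in D,\ y\ge0.
\ee
If $x,y\in D$ and $x+yk(x)<x_*$, the symmetry of the RHS of (\ref{B3}) forces $x+yk(x)=y+xk(y)$. Since $y$ can be taken arbitrarily small, there is a constant $\ga$ with $k(x)=1+\ga x$ on $D$. For $x\in D$ we then have
\[
\frac{e(z^{n+1})-e(z^n)}{z^{n+1}-z^n}\ra\ga,\qquad\text{whence}\quad \frac{e(z^n)}{z^n}\ra\ga .
\]
In particular $\ga\ge0$. Solving $-H/H'=1+\ga x$ gives $H(x)=(1+\ga x)^{-1/\ga}$ on $[0,x_*)$, to be read as $e^{-x}$ if $\ga=0$. If $x_*$ were finite, (\ref{B3}) with large $y$ would give $H(x_*)=H(x)H(x_*)$, which is impossible as $H(x_*)>0$ and $H(x)<1$. Hence $F=-H'$ is the tail of $\cX_{1+\ga}$.

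Since $F$ is continuous and $F(0)=1$, the convergence of $F(\cdot,z)$ is uniform. Thus $e(z_y)=e(z)+\ga(z_y-z)+o(e(z))$ uniformly for $0\le y\le x$, and so $e(z)/z\ra\ga$. If $\ga=0$ then $zh'(z)/h(z)=-z/e(z)\ra-\infty$, so $h$ decays faster than any power.

Suppose next that $F\equiv0$. Then $H\equiv1$, and $e(z_x)/e(z)\ra\infty$ for each $x\in(0,1)$. Eventually $e(z^{n+1})\ge2e(z^n)$, and therefore $z^{n+1}\le C+2xe(z^n)$. Since $z+e(z)=E[X\,|\,X>z]$ is increasing, $e\ge(1-x)e(z^n)$ on $[z^n,z^{n+1}]$. Hence $\liminf e(z)/z\ge(1-x)/(2x)$, and letting $x\ra0$ completes the proof of (i).

For (ii) put $\ga=\beta-1$. The identity $zh'/h=-z/e$ shows that $e(z)/z\ra\ga$ implies regular variation of $h$ with index $-1/\ga$. The converse is the monotone density theorem (\cite{bgt}, $\S1.7$). Assume these conditions hold. If $\ga<\infty$, then $w=h/e$ is regularly varying with index $-1-1/\ga$, so $F(x,z)\ra(1+\ga x)^{-1-1/\ga}$. If $\ga=\infty$, then for $x>0$ we have $w(z_x)=o(h(z_x)/z_x)=o(h(z)/e(z))=o(w(z))$.
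\end{proof}
\begin{lem}
For $1\le\beta\le\infty$, the variable $V_t/\La(t)$ converges in distribution to $\cX_\beta$ if and only if $\La(t)/t\ra\beta$.
\end{lem}
\begin{proof}
Let $\beta=\infty$. By (\ref{J2}) and Lemma 3.1, convergence is equivalent to $u\La/v\ra\infty$. This implies $\La/t\ra\infty$ since $tu\le v$. Conversely if $\La/t\ra\infty$, then $(tu)'=u(1-t/\La)\sim v'$. Hence $tu\sim v$ and $u\La/v\ra\infty$.

Now let $\beta<\infty$. For $t'\ge t$ put $z=v(t)$ and $x=[v(t')-v(t)]/[u(t)\La(t)]$. From (\ref{G2}) and $dt=dv/h_V(v)$ we have
\be \label{C3}
\frac{\La(t)}{\La(t')}=F_V(x,z),\qquad \frac{t'-t}{\La(t)}=\int_0^x\frac{h_V(z)}{h_V(z+ye_V(z))}\,dy .
\ee
If $\La(t)/t\ra\beta$, then $u(\la t)/u(t)\ra\la^{-1/\beta}$ for $\la\ge1$. With $t'=\la t$ we get $x\ra x(\la)=\beta^{-1}\int_1^\la r^{-1/\beta}dr$, and $F_V(x,z)\ra1/\la=P(\cX_\beta>x(\la))$. The range of $x(\cdot)$ is $[0,\infty)$ and $F_V(\cdot,z)$ is monotone, so convergence in distribution follows.

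Conversely assume convergence to $\cX_\beta$. The functions $F,H$ of (\ref{A3}) then satisfy $(1/F)'=\beta/H$. Hence (\ref{C3}) gives
\be \label{D3}
\La(t')-\La(t)=\beta(t'-t)+o(\La(t))\quad\text{uniformly for } 0\le x\le1 .
\ee
Let $t_0=0$, and let $t_{n+1}$ be the value of $t'$ for $t=t_n$, $x=1$. By (\ref{C3}), $\La(t_n)\le t_{n+1}-t_n\le C\La(t_n)$. Summing (\ref{D3}) we obtain $\La(t_n)/t_n\ra\beta$, and one more application of (\ref{D3}) gives $\La(t)/t\ra\beta$.
\end{proof}

\vspace{.1in}

\section{Large Time Estimates on the Dirichlet Green's function}
In this section we assume $\langle X_0^2\rangle<\infty$, and abbreviate $u(t),v(t),s(t)$ to $u,v,s$. Thus $s\ra S$ as $t\ra\infty$. For $y>0$, $z>v$, let $K(y,z,s)$ be the probability that the Brownian bridge from $y$ at time $0$ to $z$ at time $s$ stays above $b$. This is the ratio of Dirichlet to whole line Green's functions studied in \cite{cdw,cd1}, written in the variables (\ref{D2}). We set
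\be \label{A4}
\rho_r(z)=E[g_r(z-X_0)],\qquad E_{z,r}[f(X_0)]=\frac{E[f(X_0)g_r(z-X_0)]}{\rho_r(z)}\ ,
\ee
and write $P_{z,r}$ for the corresponding probability. Then $\rho_S=c_U$, and (\ref{D2}), (\ref{E2}) give
\be \label{B4}
c_\ve(x,t)=u\,\rho_s(z)\,E_{z,s}[K(X_0,z,s)],\qquad z=v+ux .
\ee
If $L$ is an affine function with $L(0)<y$ and $L(s)<z$, then by the reflection principle the bridge stays above $L$ with probability
\be \label{C4}
\pi(L)=1-\exp\left[-\frac{2\{y-L(0)\}\{z-L(s)\}}{s}\right].
\ee
\begin{lem}
Let $0=s_0<s_1<\dots<s_n=s$. Let $L_j$ be the affine function which agrees with $b$ at $s_{j-1}$ and $s_j$, and let $L_*$ be the tangent to $b$ at $s$. Then
\be \label{D4}
\prod_{j=1}^n\pi(L_j)\ \le\ K(y,z,s)\ \le\ \pi(L_*).
\ee
\end{lem}
\begin{proof}
By convexity $L_*\le b\le\max_jL_j$ on $[0,s]$, and each of these lines satisfies $L(0)\le0$, $L(s)\le v$. The upper bound follows. For the lower bound we use Pitt's theorem \cite{pitt}: bounded increasing functions of a Gaussian vector with non-negative covariances are non-negatively correlated. The bridge has non-negative covariance. Hence the probability that it lies above all the $L_j$ at a given finite set of times is at least the product of the $n$ individual probabilities. Now let the finite set increase to a dense one. Touching a line without crossing it has probability zero, since (\ref{C4}) is continuous in $L$.
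\end{proof}
\begin{rem}
The quantity $\pi(L_*)$ is the $\ve\ra0$ limit found in Proposition 5.1 of \cite{cdw}, and related bounds on $K$ are proven in \cite{cd1}. The replacement of a boundary by its tangent is a classical approximation in first passage problems \cite{strassen,jennen}. What we need is control of the error as $t\ra\infty$, for a curve $b$ which is part of the unknown.
\end{rem}
\begin{lem}
There is a constant $C$ such that $1/e_V(z)\le Cz$ for all large $z$.
\end{lem}
\begin{proof}
By (\ref{F2}), (\ref{G2}) we have $e_V(v)=E[X_0+W(s)-v\,|\,\tau>t]$. On $\{\tau>t\}$ the variable $X_0+W(s)$ has density $g_s(z)\psi(z)$, $z>v$, where
\[
\psi(z)=E\left[e^{(2zX_0-X_0^2)/2s}K(X_0,z,s)\right].
\]
The function $\psi$ is increasing, since raising the endpoint raises the whole bridge. Two increasing functions of one random variable are non-negatively correlated, so $e_V(v)\ge E[\sqrt{s}Z-v\,|\,\sqrt{s}Z>v]\sim S/v$.
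\end{proof}
\begin{lem}
For all large $z$ and $S/2\le r\le S$,
\be \label{E4}
\rho_r(z)\ge\tfrac12g_r(z),\quad E_{z,r}[(X_0-z)^2]\le3z^2,\quad P_{z,r}(X_0\le\tfrac14)\le Ce^{-z/4S}.
\ee
Consequently $|\log\rho_r(z)-\log c_U(z)|\le Cz^2(S-r)$.
\end{lem}
\begin{proof}
The first inequality holds because $P(0<X_0\le2)\ge1/2$. It implies the second, since $\xi^2g_r(\xi)\le z^2g_r(z)$ when $|\xi|\ge z\ge\sqrt{2r}$. For the third, choose $M$ with $P(1/2\le X_0\le M)>0$. For $z\ge M$ the probability in question is then at most $Cg_r(z-1/4)/g_r(z-1/2)$. The final statement follows from the identity $\pa_r\log\rho_r(z)=E_{z,r}[(X_0-z)^2-r]/(2r^2)$.
\end{proof}
We come now to the main estimate of the paper.
\begin{proposition}
Assume $\langle X_0^4\rangle<\infty$. There is a decreasing function $\omega$ with $\lim_{z\ra\infty}\omega(z)=0$ such that, for large $t$ and uniformly in $0<x\le v/u$,
\be \label{F4}
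c_\ve(x,t)=[1+O(\omega(v))]\left(1-e^{-2x/\ve}\right)u\,c_U(v+ux).
\ee
Furthermore, as $z\ra\infty$,
\be \label{G4}
\frac{c_V(z)}{c_U(z)},\ \ \frac{w_V(z)}{w_U(z)},\ \ \frac{h_V(z)}{h_U(z)},\ \ \frac{\beta_V(z)}{\beta_U(z)}\ =\ 1+O(\omega(z)).
\ee
If all moments of $X_0$ are finite, then $\omega(z)=O(z^{-k})$ for every $k$.
\end{proposition}
\begin{proof}
Define
\[
\theta(z)=\ve\int_z^\infty h_V(z')\,dz'=\frac{\ve}{2}E[(V-z)_+^2].
\]
From Proposition 2.1 we have that
\be \label{H4}
S-r=\theta(b(r)),\qquad b'(r)=\frac{1}{\ve h_V(b(r))}\ ,\qquad 0\le r<S .
\ee
We take
\[
\omega(z)=\sup_{z'\ge z}\left[\theta(z'/2)^{1/2}+z'^2\theta(z')+e^{-z'/8S}\right],
\]
which has the stated decay properties by Lemma 2.3.

Let $z=v+ux\le2v$. Lemma 4.3 and (\ref{H4}) give $\rho_s(z)=[1+O(v^2\theta(v))]c_U(z)$. By (\ref{B4}), the estimate (\ref{F4}) will follow once we show that
\be \label{I4}
E_{z,s}[K(X_0,z,s)]=[1+O(\omega(v))]\left(1-e^{-2x/\ve}\right).
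\ee
We shall use the fact that, for $\la,\xi>0$, the ratio $(1-e^{-\la\xi})/(1-e^{-\xi})$ lies between $1$ and $\la$. Put $\eta=\theta(v/2)^{1/2}$. Since $h_V$ is decreasing,
\be \label{J4}
\eta^2\ \ge\ \frac{\ve v}{4}\,h_V(3v/4)\ \ge\ \frac{\ve uv}{4}\ .
\ee

The tangent satisfies $L_*(s)=v$ and $L_*(0)=v-s/(\ve u)$. Hence Lemma 4.1 yields
\[
K(y,z,s)\le\left(1+\frac{\ve uy}{s}\right)\left(1-e^{-2x/\ve}\right).
\]
By (\ref{E4}) we have $E_{z,s}[X_0]\le Cv$. In view of (\ref{J4}), this proves the upper bound in (\ref{I4}).

For the lower bound we apply Lemma 4.1 with $n=3$, choosing $s_1,s_2$ by
\[
s_1=s-16\eta^2,\qquad b(s_2)=v-\eta/v .
\]
Take $t$ so large that $s_1\ge2s/3$ and $b(s_2)\ge3v/4$. By (\ref{H4}) the curve $b$ reaches the level $v/2$ at time $S-\eta^2\ge s-\eta^2$. Therefore $b(s_1)\le v/2$ and $15\eta^2\le s_2-s_1\le16\eta^2$. If $k_j$ denotes the slope of $L_j$, then we conclude using (\ref{H4}), (\ref{J4}) that
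\be \label{K4}
\frac{v}{64\eta^2}\le k_2\le\frac{v}{15\eta^2}\ ,\qquad k_3\ge\frac{1}{\ve h_V(v-\eta/v)}\ge\frac{v}{4\eta^2}\ge2k_2 .
\ee
Since $L_j(0)\le v-k_js$, it follows that
\be \label{L4}
\frac{y-L_j(0)}{s}\ \ge\ k_j-\frac{v}{s}\ \ge\ (1-C\eta^2)k_j,\qquad j=2,3 .
\ee

We estimate the three factors in turn. For the first, $L_1(0)=0$ and $L_1(s)=sb(s_1)/s_1\le3v/4$, so
\[
\pi(L_1)\ge1-e^{-yv/2S}.
\]
For the second, we use $k_3(s-s_2)=\eta/v$ and (\ref{K4}) to obtain
\[
z-L_2(s)\ \ge\ v-L_2(s)=(k_3-k_2)(s-s_2)\ \ge\ \frac{\eta}{2v}\ .
\]
Hence (\ref{K4}), (\ref{L4}) imply, for large $t$, that
\[
\pi(L_2)\ge1-e^{-1/(128\eta)}\ge1-C\eta .
\]
For the third, Lemma 4.2 and the identity $h_V'/h_V=-1/e_V$ give $h_V(v-\eta/v)\le e^{C\eta}u$. So $k_3\ge e^{-C\eta}/(\ve u)$ by (\ref{K4}). Since $z-L_3(s)=ux$, we see from (\ref{L4}) that
\[
\pi(L_3)\ge(1-C\eta)\left(1-e^{-2x/\ve}\right).
\]
We multiply these three inequalities and apply $E_{z,s}$. By (\ref{E4}) we have $E_{z,s}[e^{-X_0v/2S}]\le Ce^{-v/8S}$, and the lower bound in (\ref{I4}) follows.

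Finally, (\ref{C1}) and (\ref{G2}) show that $(\ve/2)\,\pa c_\ve(0,t)/\pa x=u\,c_V(v)$. Dividing (\ref{F4}) by $x$ and letting $x\ra0$, we obtain (\ref{G4}) for $c_V/c_U$. Since $\omega$ is decreasing, the other three estimates follow by integration.
\end{proof}

\vspace{.1in}

\section{Domains of Attraction-Proof of Theorems 1.1 and 1.2}
\begin{proof}[Proof of Theorem 1.1]
By (\ref{H2}) and Lemma 2.2, the variables $X_t/\La(t)$ and $V_t/\La(t)$ have the same limits in distribution. The description of the possible limits then follows from (\ref{J2}) and Lemma 3.1, and the equivalence of (a) and (b) from Lemma 3.2. For $\beta>1$ the equivalence of (a) and (c) follows from Lemma 3.1(ii) and Lemma 2.3.

For $\beta=1$, statement (a) says that $V\in\cG$. In that case all moments of $X_0$ are finite by Lemmas 3.1 and 2.3. If instead (c) holds, we reach the same conclusion from Lemma 3.1 and the inequality $w_U\ge w_{X_0}/2$. So in either case Proposition 4.1 applies, and gives $w_V\sim w_U$, $e_V\sim e_U$. The convergence in the definition of $\cG$ is automatically uniform in $x$. Hence $V\in\cG$ if and only if $U\in\cG$.

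If $d\La/dt\ra1$, then (b) holds with $\beta=1$, so all moments of $X_0$ are finite. If $\beta_U\ra1$, then $e_U(z)/z\ra0$, and again all moments are finite. In both cases (\ref{G2}), (\ref{G4}) give $d\La/dt\sim\beta_U(v(t))$, so the two conditions are equivalent.

Assume that they hold, and let $0<x\le M\La(t)$. Then $z=v+ux=v+(x/\La)e_V(v)$ is at most $2v$ for large $t$, since $e_V(v)=o(v)$. By (\ref{G2}), (\ref{A3}),
\[
\La^2u\,c_V(z)=\beta_V(z)\left[\frac{w_V(z)}{w_V(v)}\right]^2\frac{h_V(v)}{h_V(z)}=[1+o(1)]e^{-x/\La}.
\]
Now (\ref{H1}) follows from (\ref{F4}), (\ref{G4}).
\end{proof}
It remains to study the explicit variable $U$. We write $E_z,P_z$ for $E_{z,S},P_{z,S}$, so $P_z$ gives the law of $X_0$ conditioned on $U=z$. From (\ref{A4}) we have
\be \label{A5}
\frac{c_U(z+\xi)}{c_U(z)}=e^{-\xi^2/2S}E_z\left[e^{-\xi(z-X_0)/S}\right],\qquad -\frac{c_U'(z)}{c_U(z)}=\frac{z-E_z[X_0]}{S}\ .
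\ee
We shall also use an elementary criterion. Suppose a pdf $c_X$ satisfies
\be \label{B5}
-c_X'(z)/c_X(z)\sim\la(z),\quad\text{where } \la(z)\ra\infty,\ \ \la'(z)/\la(z)^2\ra0 .
\ee
Then $(c_X/\la)'\sim-c_X$ and $(c_X/\la^2)'\sim-c_X/\la$. Hence $w_X\sim c_X/\la$, $h_X\sim c_X/\la^2$ and $\beta_X\ra1$.
\begin{lem}
If (i) or (ii) of Theorem 1.2 holds, then $\langle X_0^2\rangle<\infty$ and $\beta_U(z)\ra1$ as $z\ra\infty$.
\end{lem}
\begin{proof}
Assume (i). By Jensen's inequality and (\ref{E4}), for large $z$,
\[
\exp\left(aE_z[X_0]^2\right)\ \le\ E_z\left[e^{aX_0^2}\right]\ \le\ 2\langle e^{aX_0^2}\rangle\, e^{z^2/2S}.
\]
Since $a$ is arbitrary, $E_z[X_0]=o(z)$. By (\ref{A5}), the criterion (\ref{B5}) holds for $U$ with $\la(z)=z/S$.

Assume (ii). We may suppose $X_0$ is unbounded, as otherwise (i) holds. Since $e_{X_0}(z)=1-z$ for $z\le0$, the function $-(\log h_{X_0})'=1/e_{X_0}$ is increasing on $\R$, with a limit $a\in[1,\infty]$. In particular $h_{X_0}$ is log-concave and $h_{X_0}(z)\le e^{-z}$, so $\langle X_0^2\rangle<\infty$. We have $h_U=g_S*h_{X_0}$.

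If $a<\infty$, then $h_{X_0}(z-y)/h_{X_0}(z)$ is bounded by $e^{a|y|}$ and converges to $e^{ay}$ as $z\ra\infty$. Dominated convergence gives
\[
\frac{h_U^{(k)}(z)}{h_{X_0}(z)}\ \ra\ \int_\R g_S^{(k)}(y)e^{ay}\,dy=(-a)^ke^{a^2S/2},\qquad k=0,1,2.
\]
Hence $\beta_U=h_Uh_U''/(h_U')^2\ra1$.

If $a=\infty$, let $q=-\log h_U$. A convolution of log-concave functions is log-concave \cite{prekopa}, so $q''\ge0$. The function $e^{z^2/2S}h_U(z)$ is the Laplace transform of a positive function, and is therefore log-convex, so $q''\le1/S$. All exponential moments of $U$ are finite, whence $q(z)/z\ra\infty$ and $q'\ra\infty$. Thus $1-\beta_U=q''/(q')^2\ra0$.
\end{proof}
For the counterexample we arrange that, for certain large $z$, the law $P_z$ is spread over a distance of order $z$. Fix $a>0$ and let $y_n=8^n$, $n\ge1$. Choose a smooth function $\chi:[0,\infty)\ra[1,3]$ with bounded derivative, equal to $3$ on each interval $[y_n/2,y_n]$ and to $1$ on each interval $[y_n+1,2y_n]$. Let $X_0$ have a smooth positive pdf on $(0,\infty)$ with
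\be \label{C5}
-c_{X_0}'(y)/c_{X_0}(y)=\la(y)=4ay\chi(y),\qquad y\ge2 .
\ee
By putting little mass on $[2,\infty)$ and adjusting the pdf on $(0,2)$ we can ensure that $\langle X_0\rangle=1$. For $y\ge2$ we have
\be \label{D5}
C^{-1}e^{-6ay^2}\le c_{X_0}(y)\le Ce^{-2ay^2}.
\ee
\begin{lem}
If $X_0$ satisfies (\ref{C5}), then $U=X_0+\sqrt{S}Z\notin\cG$ for every $S>0$.
\end{lem}
\begin{proof}
Let $e^{\ell_z(y)}$ be the pdf of $X_0$ under $P_z$, so that
\be \label{E5}
\ell_z'(y)=\frac{z-y}{S}-\la(y),\qquad y\ge2 .
\ee
Put $\al=1/(1+4aS)<1$. For $y\ge\al z\ge2$ we have $\ell_z'(y)\le-(y-\al z)/S$. Hence for large $z$,
\be \label{F5}
P_z(X_0>\al z+\xi)\le P(\sqrt{S}\,|Z|>\xi),\qquad \xi\ge0 .
\ee
In particular $P_z(X_0>y_n)\ra0$ if $z=y_n$. If $z=My_n$ with $M\ge3$, then by (\ref{D5}),
\[
P_z(X_0\le y_n)\le\frac{g_S(z-y_n)}{g_S(z-2y_n)P(2y_n\le X_0\le3y_n)}\le C\exp\left[\left(54a-\frac{2M-3}{2S}\right)y_n^2\right].
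\]
We fix $M$ so large that this tends to $0$. By continuity in $z$, for each large $n$ there exists $z_n$ with
\be \label{G5}
y_n\le z_n\le My_n,\qquad P_{z_n}(X_0\le y_n)=\tfrac12 .
\ee

Suppose now that $U\in\cG$. By (\ref{F5}) we may pass to a subsequence along which the law of $(z_n-X_0)/(Sz_n)$ under $P_{z_n}$ converges, together with its Laplace transform, to the law of a bounded positive variable $\Xi$. From (\ref{A5}) we get
\[
\frac{c_U(z_n+x/z_n)}{c_U(z_n)}\ \ra\ E[e^{-x\Xi}],\qquad x\ge0 .
\]
The LHS is bounded by $e^{-c_1x}$ for some $c_1>0$, because (\ref{A5}), (\ref{F5}) give $-c_U'(z)/c_U(z)\ge c_1z$ for large $z$. So the law of $z_n(U-z_n)$ conditioned on $U>z_n$ converges, along with its mean, to the law with pdf proportional to $E[e^{-x\Xi}]$. As $U\in\cG$ this law is exponential, and therefore $\Xi$ is constant. By (\ref{G5}) it follows that $X_0/y_n\ra1$ in $P_{z_n}$-probability. Thus for each $\eta>0$,
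\be \label{H5}
P_{z_n}\big((1-\eta)y_n\le X_0\le y_n\big)\ra\tfrac12,\qquad P_{z_n}\big(y_n\le X_0\le(1+\eta)y_n\big)\ra\tfrac12 .
\ee

Let $\la_n=4ay_n$, take $\eta$ small depending only on $a$ and $S$, and let $n$ be large. If $z_n-y_n\le2S\la_n$, then (\ref{E5}) gives
\[
\ell_{z_n}'\le2\la_n+2\eta y_n/S-3(1-2\eta)\la_n\le0\quad\text{on } [(1-2\eta)y_n,y_n].
\]
So $[(1-2\eta)y_n,(1-\eta)y_n]$ has at least the probability of $[(1-\eta)y_n,y_n]$. If $z_n-y_n>2S\la_n$, then
\[
\ell_{z_n}'\ge2\la_n-2\eta y_n/S-(1+2\eta)\la_n\ge\la_n/2\quad\text{on } [y_n+1,(1+2\eta)y_n],
\]
and $\ell_{z_n}'\ge-2\la_n$ on $[y_n,y_n+1]$. Hence $\ell_{z_n}(y+\eta y_n)\ge\ell_{z_n}(y)$ for $y_n\le y\le(1+\eta)y_n$. So $[(1+\eta)y_n,(1+2\eta)y_n]$ has at least the probability of $[y_n,(1+\eta)y_n]$. In both cases (\ref{H5}) makes the total probability exceed $1$ for large $n$, a contradiction.
\end{proof}
\begin{proof}[Proof of Theorem 1.2]
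The first part follows from Lemma 5.1 and Theorem 1.1. For the second take $X_0$ as in (\ref{C5}). Then $\langle\exp(aX_0^2)\rangle<\infty$ by (\ref{D5}), and $\beta_{X_0}\ra1$ by (\ref{B5}). The function $h_{X_0}$ is not regularly varying, and $U\notin\cG$ by Lemma 5.2. Hence Theorem 1.1 excludes every possible limit.
\end{proof}

\vspace{.1in}

\section{The Rate of Coarsening-Proof of Theorem 1.3}
We assume here that $R=\|X_0\|_\infty<\infty$. Let $m(z)$ and $\sigma^2(z)$ be the mean and variance of $X_0$ under $P_z$, and for $z>R$ set
\be \label{A6}
\del(z)=\frac{S}{[z-m(z)]^2}\ ,\qquad \cE(z)=\frac{\sigma^2(z)}{z^2}+\frac{1}{z^4}\ .
\ee
The next lemma is the analogue for $V$ of the Gaussian expansion in Lemma 2.1 of \cite{cdw}.
\begin{lem}
As $z\ra\infty$ one has $\cE(z)=o(\del(z))$ and, uniformly in $x\ge0$,
\begin{gather}
\beta_V(z)=1-\del(z)+O(\cE(z)), \label{B6}\\
F_V(x,z)=e^{-x}\left[1+\del(z)\left(x-x^2/2\right)\right]+O(\cE(z)). \label{C6}
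\end{gather}
\end{lem}
\begin{proof}
For any $\eta>0$ we have
\[
P_z(X_0\le R-2\eta)\le\frac{g_S(z-R+2\eta)}{g_S(z-R+\eta)P(X_0\ge R-\eta)}\ \ra\ 0 .
\]
Hence $\sigma^2(z)\ra0$ and $\cE=o(\del)$. Put $\kappa=(z-m)/S$. By (\ref{A5}),
\[
\frac{c_U(z+x/\kappa)}{c_U(z)}=e^{-x-\del x^2/2}\,E_z\left[\exp\left\{\frac{x(X_0-m)}{z-m}\right\}\right].
\]
The variable $X_0-m$ is centered and bounded by $R$, so for large $z$ the expectation is $1+O(z^{-2}\sigma^2x^2e^{x/4})$. We may replace $c_U$ by $c_V$ with relative error $O(z^{-4})$, by Proposition 4.1. Thus uniformly in $x\ge0$,
\[
\frac{c_V(z+x/\kappa)}{c_V(z)}=e^{-x}\left(1-\del x^2/2\right)+O(\cE e^{-x/2}).
\]
Integrating twice we obtain
\begin{gather*}
\frac{\kappa\,w_V(z+x/\kappa)}{c_V(z)}=e^{-x}\left[1-\del\left(1+x+x^2/2\right)\right]+O(\cE e^{-x/2}),\\
\frac{\kappa^2h_V(z)}{c_V(z)}=1-3\del+O(\cE).
\end{gather*}
Since $\del^2=O(\cE)$, these formulas give (\ref{B6}) and $\kappa e_V(z)=1-2\del+O(\cE)$. Replacing $x$ by $x\kappa e_V(z)$ in the first of them, and dividing by its value at $x=0$, we obtain (\ref{C6}).
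\end{proof}
\begin{proof}[Proof of Theorem 1.3]
We need to express $\del(v(t))$ in terms of $t$. Let $\zeta=v(t)-R$, $D=R-X_0$, and
\[
\mathcal{M}(\la)=E\left[e^{-\la D-D^2/2S}\right],\qquad\text{so that}\quad c_U(v)=g_S(\zeta)\mathcal{M}(\zeta/S).
\]
By Theorem 1.2 and the proof of Lemma 6.1, $1/t\sim1/\La(t)=w_V(v)\sim Sc_U(v)/\zeta$. Therefore
\be \label{D6}
\log t=\frac{\zeta^2}{2S}+\log\zeta-\log\mathcal{M}(\zeta/S)+O(1).
\ee
Since $0\le D\le R$, we have $\log\mathcal{M}(\la)=O(\la)$ as $\la\ra\infty$. Hence $\del(v)\sim S/\zeta^2\sim1/(2\log t)$, and (\ref{I1}) follows from (\ref{G2}), (\ref{B6}).

By (\ref{J2}), (\ref{C6}), the expansion (\ref{J1}) holds with $V_t$ in place of $X_t$. From (\ref{H2}) and Chebyshev's inequality,
\[
P\left(|X_t-V_t|/\La>\La^{-1/3}\right)\le\ve\La^{-1/3}.
\]
The main term on the RHS of (\ref{J1}), extended by $1$ for $x<0$, is Lipschitz in $x$ uniformly for large $t$. So replacing $V_t$ by $X_t$ adds an error $O(t^{-1/3})$, and (\ref{J1}) is proven.

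Assume finally that $P(D\le x)$ is regularly varying at $0$ with index $p$. The same is then true of $E[e^{-D^2/2S};D\le x]$. By Karamata's theorem for Laplace transforms (\cite{bgt}, $\S1.7$), the function $\mathcal{M}$ is regularly varying at infinity with index $-p$. With $\la=\zeta/S$ we conclude that
\[
E_v[D^2]\le\frac{C}{\la^2}\,\frac{\mathcal{M}(\la/2)}{\mathcal{M}(\la)}=O(\zeta^{-2}).
\]
Hence $\cE(v)=O(\zeta^{-4})$ and $v-m(v)=\zeta+O(1/\zeta)$, so (\ref{B6}) becomes
\[
\frac{d\La(t)}{dt}=1-\frac{S}{\zeta^2}+O(\zeta^{-4}).
\]
Since $\log\mathcal{M}(\la)=-[p+o(1)]\log\la$, equation (\ref{D6}) gives $\zeta^2/S=2\log t-[p+1+o(1)]\log\log t$. This proves (\ref{K1}).
\end{proof}

\vspace{.1in}

\section{The Sharp Constant for the Inviscid CP Model}
The inviscid model of \cite{cdw} is the following system for $\phi(x,t)=1/e_{X_t}(x)$:
\be \label{A7}
\frac{\pa\phi}{\pa t}+\left[\frac{x}{\La(t)}-1+\ve\phi\right]\frac{\pa\phi}{\pa x}+\frac{\phi}{\La(t)}=0,\qquad \phi(0,t)=\frac{1}{\La(t)}\ .
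\ee
In this section $\La$ refers to (\ref{A7}), and $u,v,s$ are defined from it by (\ref{C2}). Assume that
\be \label{B7}
0<\ve<1,\qquad R=\|X_0\|_\infty<\infty,\qquad e_{X_0}\ \text{is decreasing on } [0,R).
\ee
Then $\phi_0=1/e_{X_0}$ is increasing and locally Lipschitz on $[0,R)$. It is proven in $\S3$ of \cite{cdw} that $\La$ is increasing, $\La(t)/t\ra1$, and there is a locally Lipschitz increasing function $z(t)$ with limit $R$ such that
\be \label{C7}
z(t)+s(t)\phi_0(z(t))=v(t),\qquad u(t)\phi_0(z(t))=1/\La(t).
\ee
\begin{proposition}
If (\ref{B7}) holds, then as $t\ra\infty$ outside a set of measure zero,
\be \label{D7}
1-\frac{1+o(1)}{2\log t}\ \le\ \frac{d\La(t)}{dt}\ \le\ 1 .
\ee
If $e_{X_0}$ is also convex near $R$, then the first inequality in (\ref{D7}) is an equality.
\end{proposition}
\begin{proof}
Let $\psi(t)=\phi_0(z(t))$. Since $\La(t)/t\ra1$ we have $u(t)=t^{-1+o(1)}$, so $s(\infty)<\infty$. The inequality $\phi_0(z)\ge1/(R-z)$ shows that $\psi\ra\infty$, and then (\ref{C7}) gives $-d\log u/dv=\psi\sim v/s(\infty)$. Integrating, we find that $\log t\sim v^2/(2s(\infty))$, whence $s\psi^2\sim2\log t$.

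Differentiating (\ref{C7}), we have for almost every $t$ that $z'+s\psi'=u(1-\ve/\La)$ and $\La'=1-\psi'/(u\psi^2)$. Therefore
\[
1-\La'=\frac{1-\ve/\La}{s\psi^2}\cdot\frac{s\psi'}{z'+s\psi'}\ .
\]
The last factor lies in $[0,1]$, which proves (\ref{D7}). If $e_{X_0}$ is convex near $R$, then $-e_{X_0}'(z)\ge e_{X_0}(z)/(R-z)$ almost everywhere there, since $e_{X_0}(z)\ra0$ as $z\ra R$. Hence $\phi_0'(z)\ge(R-z)^{-2}$ almost everywhere near $R$. It follows that $z'=o(\psi')$, so the last factor tends to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdh} A. A. Balkema and L. de Haan, Residual life time at great age. {\it Ann. Probab.} {\bf 2} (1974), 792--804.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}. Cambridge University Press, 1987.

\bibitem{carr} J. Carr, Stability of self-similar solutions in a simplified LSW model. {\it Phys. D} {\bf 222} (2006), 73--79.

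\bibitem{cp} J. Carr and O. Penrose, Asymptotic behaviour of solutions to a simplified Lifshitz-Slyozov equation. {\it Phys. D} {\bf 124} (1998), 166--176.

\bibitem{c2} J. G. Conlon, Bounds on coarsening rates for the Lifschitz-Slyozov-Wagner equation. arXiv:0911.4935.

\bibitem{cd1} J. G. Conlon and M. Dabkowski, On properties of the Dirichlet Green's function for linear diffusions on a half line. arXiv:2103.03929.

\bibitem{cd2} J. G. Conlon and M. Dabkowski, On global asymptotic stability for the diffusive Carr-Penrose model. arXiv:2202.13988.

\bibitem{cdw} J. G. Conlon, M. Dabkowski and J. Wu, On large time behavior and selection principle for a diffusive Carr-Penrose model. arXiv:1411.2007.

\bibitem{fried} A. Friedman, {\it Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{jennen} C. Jennen, Second-order approximations to the density, mean and variance of Brownian first-exit times. {\it Ann. Probab.} {\bf 13} (1985), 126--144.

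\bibitem{np} B. Niethammer and R. L. Pego, Non-self-similar behavior in the LSW theory of Ostwald ripening. {\it J. Stat. Phys.} {\bf 95} (1999), 867--902.

\bibitem{pitt} L. D. Pitt, Positively correlated normal variables are associated. {\it Ann. Probab.} {\bf 10} (1982), 496--499.

\bibitem{prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions. {\it Acta Sci. Math. (Szeged)} {\bf 34} (1973), 335--343.

\bibitem{smereka} P. Smereka, Long time behavior of a modified Becker-D\"oring system. {\it J. Stat. Phys.} {\bf 132} (2008), 519--533.

\bibitem{strassen} V. Strassen, Almost sure behavior of sums of independent random variables and martingales. {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol. II, Part 1 (1967), 315--343.

\end{thebibliography}

\end{document}
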